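\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Define}[1]{\textbf{#1}}
\newcommand{\relk}{\mathtt{FinRel}_k}
\newcommand{\vectk}{\mathtt{FinVect}_k}
\newcommand{\sigflow}{\mathtt{SigFlow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\add}{\mathord{+}}
\newcommand{\del}{\mathord{!}}
\newcommand{\cod}{\mathord{!}^\dagger}
\newcommand{\coz}{0^\dagger}
\newcommand{\cupp}{\mathord{\cup}}
\newcommand{\capp}{\mathord{\cap}}
\newcommand{\of}{\circ}
\newcommand{\rw}{\leftrightarrow}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diag}{\operatorname{diag}}

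\title{The Cost of Rewriting Signal-Flow Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baez and Erbele gave 31 equations that connect any two signal-flow diagrams denoting the same linear
relation over a field. We ask how many times the equations must be applied. For diagrams of size
$N$ with at most $w$ inputs, cups and caps in all, we show over every field that $O(Nw)$
applications suffice modulo associativity and commutativity, and $O(Nw\log N)$ suffice outright. In
characteristic zero the bound $O(Nw)$ is optimal up to a constant factor for $w\le N^{1/2}$, and up
to a factor $w^{o(1)}$ for $w\le N^{3/4}$. In terms of size alone, the worst case lies between
$N^{9/5-o(1)}$ and $O(N^2)$, and it is $N^{2-o(1)}$ if the exponent of matrix multiplication is $2$.
The lower bounds persist for any set of valid equations of bounded size. They come from a model,
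built from Hessians, in which each equation fails by at most one dimension. For state-space diagrams
with $n$ inputs, states and outputs, the worst case is $\Theta(n^3)$.
\end{abstract}

\section{Introduction}

\subsection{Outline}

A signal-flow diagram is assembled from components that add, copy, scale and discard signals, along
with bent wires that allow feedback. Over a field $k$, such a diagram denotes a linear relation
between its inputs and outputs, that is, a morphism in the PROP $\relk$. The main theorem of Erbele's
thesis \cite[Chapter~3]{E}, which comes from joint work with Baez \cite{BE}, is a presentation of
this PROP: two diagrams denote the same relation exactly when one can be rewritten into the other
using a list of 31 equations. Bonchi, Soboci\'nski and Zanasi \cite{BSZ} independently found an
equivalent presentation.

The theorem does not say how long the rewriting takes. After illustrating it with the inverted
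pendulum, Erbele cautions that the procedure contained in his proof need not be the fastest one. Our
goal is to find out how fast the fastest one is. We prove the presentation theorem again with a
bound on the number of steps, and then show that this bound is sharp for a wide range of diagrams.

The plan is this. Section~\ref{sec:equations} recalls the generators and equations and says what
counts as a step. Section~\ref{sec:upper} constructs short derivations, first for linear maps and
then for linear relations. Section~\ref{sec:lower} proves the lower bounds, works out an example from
control theory, and discusses related work. Section~\ref{sec:conclusions} lists what is left open.
A few derived equations are proved in Appendix~\ref{app}.

\subsection{The cost of rewriting}

The \Define{size} of a diagram is the total number of its components, inputs and outputs. Its
\Define{breadth} is the total number of its inputs, cups and caps. Thus a circuit with $m$ inputs and
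$r$ feedback wires has breadth $m+2r$, and breadth never exceeds size. The \Define{length} of a
derivation is the number of times it applies an equation. Its \Define{cost} is the same number, not
counting the associative and commutative laws for addition and duplication.

Let $D_k(N,w)$ be the least number such that any two diagrams over $k$ of size at most $N$ and
breadth at most $w$ that denote the same relation are joined by a derivation of at most that cost.
For $N\ge6$, $1\le w\le N$ and $\epsilon>0$ we prove the following.
\begin{enumerate}
\item Over every field, $D_k(N,w)=O(Nw)$, and the derivations have length $O(Nw\log N)$. The
constants do not depend on the field (Theorem~\ref{thm:upper}).
\item In characteristic zero, $D_k(N,w)\ge Nw/60$ for $w\le N^{1/2}$. So in this range
$D_k(N,w)=\Theta(Nw)$ (Theorem~\ref{thm:lower}).
\item In characteristic zero, $D_k(N,w)\ge c_\epsilon Nw^{1-\epsilon}$ for $w\le N^{3/4}$, and
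$D_k(N,N)\ge c_\epsilon N^{9/5-\epsilon}$, where $c_\epsilon>0$. If the exponent of matrix
multiplication is $2$, the first of these holds for all $w\le N$ (Corollary~\ref{cor:numbers}).
\end{enumerate}
The proofs of the first two items are self-contained. The third uses known bounds for rectangular
matrix multiplication.

For the upper bound, the point is that a derivation need not carry out Gaussian elimination. It can
be handed the inverse of a suitable matrix and only has to check it. We arrange that every check
multiplies a dense matrix by a diagram of size $O(N)$.

For the lower bounds, we replace each scalar $c$ by a matrix recording $c$, its gradient and its
Hessian. This respects sums exactly, and products up to an error of rank one. So each step of a
derivation changes the meaning of a diagram by at most one dimension. One consequence is that
checking a generic product of two $n\times n$ matrices takes $n^3$ multiplications, exactly as many
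as in the schoolbook method. Fast matrix multiplication cannot shorten these derivations. It can,
however, shrink the \emph{diagrams}, and that is how it enters the third item.

\section{Generators, equations and derivations}
\label{sec:equations}

A \Define{PROP} is a strict symmetric monoidal category whose objects are the natural numbers, with
addition as the tensor product of objects. In $\relk$, a morphism $m\to n$ is a subspace of
$k^m\oplus k^n$, composition is composition of relations, and the tensor product is $\oplus$. We
write $1_n$ for the identity on $n$, abbreviate $1_1$ to $1$, and write $\beta\colon2\to2$ for the
braiding.

\begin{definition}
A \Define{diagram} over $k$ is a morphism in the free PROP $\sigflow_k$ on the generators
\[
\add\colon2\to1,\quad 0\colon0\to1,\quad \Delta\colon1\to2,\quad \del\colon1\to0,\quad
s_c\colon1\to1\ \ (c\in k),\quad \cupp\colon2\to0,\quad \capp\colon0\to2 .
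\]
It is \Define{forward} if it contains no cup $\cupp$ and no cap $\capp$.
\end{definition}

Concretely, a diagram is an acyclic network of generators, taken up to isomorphism. The first five
generators denote addition, zero, duplication, deletion and scaling by $c$. The cup and the cap both
denote the subspace $\{(x,x):x\in k\}$. In this way every diagram denotes a linear relation, and a
forward diagram denotes a linear map. We use the same letter for a forward diagram and its matrix.

As in \cite{E}, we use these abbreviations for the turned-around generators:
\begin{gather*}
\coz=\cupp\of(0\oplus1),\qquad \cod=(\del\oplus1)\of\capp,\qquad
s_c^\dagger=(\cupp\oplus1)\of(1\oplus s_c\oplus1)\of(1\oplus\capp),\\
\add^\dagger=(1_2\oplus\cupp)\of(1_2\oplus\add\oplus1)\of
 \bigl(((1\oplus\capp\oplus1)\of\capp)\oplus1\bigr),\\
\Delta^\dagger=\bigl((\cupp\of(1\oplus\cupp\oplus1))\oplus1\bigr)\of(1_2\oplus\Delta\oplus1)\of
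 (1_2\oplus\capp).
\end{gather*}
Here are the equations, with their original numbering. All of them hold in $\relk$.
{\small
\[
\begin{array}{rl@{\qquad}rl}
(1)&\add\of(0\oplus1)=1 & (17)&(s_c\oplus s_c)\of\Delta=\Delta\of s_c\\
(2)&\add\of(1\oplus\add)=\add\of(\add\oplus1) & (18)&\del\of s_c=\del\\
(3)&\add\of\beta=\add & (19)&(\cupp\oplus1)\of(1\oplus\capp)=1\\
(4)&(\del\oplus1)\of\Delta=1 & (20)&(1\oplus\cupp)\of(\capp\oplus1)=1\\
(5)&(1\oplus\Delta)\of\Delta=(\Delta\oplus1)\of\Delta
  & (21)&(\add\oplus1)\of(1\oplus\add^\dagger)=\add^\dagger\of\add\\
(6)&\beta\of\Delta=\Delta & (22)&(1\oplus\add)\of(\add^\dagger\oplus1)=\add^\dagger\of\add\\
(7)&\Delta\of\add=(\add\oplus\add)\of(1\oplus\beta\oplus1)\of(\Delta\oplus\Delta)
  & (23)&(\Delta^\dagger\oplus1)\of(1\oplus\Delta)=\Delta\of\Delta^\dagger\\
(8)&\Delta\of0=0\oplus0 & (24)&(1\oplus\Delta^\dagger)\of(\Delta\oplus1)=\Delta\of\Delta^\dagger\\
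(9)&\del\of\add=\del\oplus\del & (25)&\add\of\add^\dagger=1\\
(10)&\del\of0=1_0 & (26)&\coz\of0=1_0\\
(11)&s_{bc}=s_b\of s_c & (27)&\Delta^\dagger\of\Delta=1\\
(12)&s_{b+c}=\add\of(s_b\oplus s_c)\of\Delta & (28)&\del\of\cod=1_0\\
(13)&s_1=1 & (29)&\cupp\of(s_{-1}\oplus1)=\coz\of\add\\
(14)&s_0=0\of\del & (30)&\capp=\Delta\of\cod\\
(15)&\add\of(s_c\oplus s_c)=s_c\of\add & (31)&s_c^\dagger=s_{c^{-1}}\quad(c\ne0)\\
(16)&s_c\of0=0
\end{array}
\]}

\begin{definition}
A \Define{step} replaces a diagram $h\of(1_j\oplus l)\of h'$ by $h\of(1_j\oplus r)\of h'$, where
$l=r$ or $r=l$ is one of equations (1)--(31). It is a \Define{regrouping} if the equation is (2),
(3), (5) or (6), and it is \Define{multiplicative} if the equation is (11) or (31). A
\Define{derivation} is a finite sequence of consecutive steps. Its length is the number of steps, and
its cost is the number of steps that are not regroupings.
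\end{definition}

We write $f\rw g$ when there is a derivation from $f$ to $g$. A derivation can be reversed, and can be
carried out inside a larger diagram, with no change in length or cost. We need four derived
equations. Appendix~\ref{app} obtains each in a number of steps that does not depend on $k$.
\[
\begin{array}{rl@{\qquad}rl}
\text{(E1)}&\cupp\rw\coz\of\add\of(s_{-1}\oplus1)&\text{(E3)}&(\coz\oplus\coz)\of\Delta\rw\coz\\[2pt]
\text{(E2)}&(\coz\oplus1)\of\Delta\of\cod\rw0&\text{(E4)}&\add\of(1\oplus\cod)\rw\cod\of\del
\end{array}
\]

A subscript $p$ indicates an operation on a bundle of $p$ wires. Thus $0_p$, $\del_p$, $\coz_p$ and
$\cod_p$ are $p$-fold direct sums. Likewise $\Delta_p\colon p\to2p$, $\add_p\colon2p\to p$, $\cupp_p$
and $\capp_p$ consist of $p$ copies of the generator, the $i$th copy being attached to wires $i$ and
$p+i$ of the doubled bundle.

\section{Short derivations}
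\label{sec:upper}

Throughout this section $k$ is any field, $N\ge2$, and implied constants are absolute. To track
length and cost together, call a \Define{move} either a single step or a run of $O(\log N)$
regroupings. A derivation made of $T$ moves has cost at most $T$ and length $O(T\log N)$.

\subsection{Rewriting in $\vectk$}

We begin with forward diagrams, which need only equations (1)--(18). Turning a forward diagram $F$
upside down, and exchanging $\add$ with $\Delta$ and $0$ with $\del$, gives a forward diagram $F^*$
that denotes the transposed matrix. This operation permutes equations (1)--(18) and takes regroupings
to regroupings.

\begin{lemma}\label{lem:natural}
If $F\colon p\to r$ is a forward diagram of size $S$, each of the following takes $O(S)$ steps, none
of them multiplicative:
\[
\Delta_r\of F\rw(F\oplus F)\of\Delta_p,\qquad \del_r\of F\rw\del_p,\qquad
F\of\add_p\rw\add_r\of(F\oplus F),\qquad F\of0_p\rw0_r .
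\]
\end{lemma}

\begin{proof}
For a permutation of wires the two sides are the same diagram. Each rewriting passes from two
diagrams to their composite and their direct sum, and the numbers of steps add. So it is enough to
treat a generator. For $s_c$ use (15)--(18). For $\add$ and $0$, the first two rewritings are
(7)--(10) and the last two follow from the commutative monoid laws (1)--(3). The cases of $\Delta$ and
$\del$ follow by applying $*$.
\end{proof}

For $p\ge1$ fix a tree of duplications $T_p\colon1\to p$ of depth $\lceil\log_2p\rceil$, and put
$T_0=\del$. The \Define{standard form} $[X]\colon q\to p$ of a $p\times q$ matrix $X$ applies $T_p$ to
each input, scales the $i$th copy of input $j$ by $X_{ij}$, and sums these over $j$ with $T_q^*$ to
get output $i$. Apart from the shape of the trees, this is the standard form of \cite{E}. We have
$[X]^*=[X^\top]$, and the size of $[X]$ is $3pq$ when $p,q\ge1$.

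\begin{lemma}\label{lem:push}
Let $F\colon p\to r$ be a forward diagram of size $O(N)$, let $X$ be a $p\times q$ matrix, and let
$Y$ be a $q\times r$ matrix. Then
\[
F\of[X]\rw[FX]\qquad\text{and}\qquad[Y]\of F\rw[YF]
\]
in $O(N(q+1))$ moves. The number of multiplicative steps is $q$ times the number of scalings in $F$.
\end{lemma}

\begin{proof}
The second rewriting follows from the first by applying $*$. The diagram $[X]$ consists of the
standard forms of the $q$ columns of $X$, followed by a tree of $q-1$ copies of $\add_p$, or by $0_p$
if $q=0$. Lemma~\ref{lem:natural} carries $F$ above this tree in $O(N(q+1))$ steps. It therefore
suffices to rewrite $F\of[x]$ as $[Fx]$ in $O(N)$ moves, where $x$ is a single column.

Let $E$ be the set of wires of $F$, so $|E|=O(N)$. We may assume $E$ is not empty. Let $x_e$ be the
value carried by the wire $e$ when $F$ is given the input $x$. Call $\del_{|E|}\of T_{|E|}$ the
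\emph{bus}, and label its leaves, the wires that enter deletions, by the elements of $E$. A \emph{tap}
on a wire is a duplication inserted in it: one output continues the wire, and the other is the
\emph{outlet}. Two adjacent duplications form a tree with three leaves, and (5) and (6) connect any
two such trees on the same leaves in a bounded number of steps. So a tap can slide up or down past an
adjacent duplication in $O(1)$ regroupings.

We remove the generators of $F$ one at a time, from top to bottom. At each stage, call a wire of $F$
\emph{live} if it is an input of the part of $F$ that remains. We maintain the following form. The
input of the whole diagram enters the bus. For each live wire $e$ there is one tap, which sits on the
leaf $e$, and its outlet feeds the wire $e$ through $s_{x_e}$. There are no other taps. The bus has
depth $O(\log N)$, so a tap can be carried from any leaf to any other in one move.

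To put $F\of[x]$ in this form, suppose first that $p\ge1$. Use (4) to add a deleted branch above
$T_p$, and use (4) another $|E|-1$ times to grow this branch into the bus. Now $T_p$ hangs from a tap
at the root of the bus. Take one of the scalings $s_{x_i}$, regard the duplication directly above it
as a tap, and slide this tap to the proper leaf of the bus. Repeat until all $p$ scalings have been
moved, the last one leaving with the tap at the root. The depth of what remains of $T_p$ never
increases, so this takes $p$ moves. If $p=0$, then $[x]=\del$ and we simply grow this into the bus.

Next we remove a generator all of whose inputs are live. There are five cases.
\begin{itemize}
\item \emph{Scaling.} Merge it with the scaling above it by (11), and carry the tap to the leaf of
the output wire.
\item \emph{Duplication.} Move it above the scaling by (17). Equations (5) and (6) turn it and the
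tap above it into two consecutive taps. Carry these to the leaves of the two output wires.
\item \emph{Addition.} Carry the taps of its two inputs to the leaf of the output wire. Equations (5)
and (6) turn them into one tap with a duplication on its outlet. Then apply (12).
\item \emph{Deletion.} Remove the scaling by (18), and the tap by (4) and (6).
\item \emph{Zero.} Use (4) to put a tap with a deleted outlet on the leaf of the output wire. Equation
(14) joins this deletion and the zero into $s_0$.
\end{itemize}
Each case takes $O(1)$ moves and restores the form, and only the first has a multiplicative step.
When no generators remain, the live wires are the outputs of $F$. Running the preparation backwards
for these wires gives $[Fx]$.
\end{proof}

\begin{corollary}\label{cor:forward}
We have $1_p\rw[I_p]$ in $O(p^2)$ steps. Any two forward diagrams of size $O(N)$ with $p$ inputs that
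denote the same map are joined by $O(N(p+1))$ moves.
\end{corollary}

\begin{proof}
In $[I_p]$, erase the diagonal scalings by (13), cut the others by (14), and prune the trees by (1),
(3), (4) and (6). This leaves $1_p$. For the second claim, use $F\rw F\of[I_p]\rw[F]$, noting that
$p=O(N)$.
\end{proof}

\subsection{Rewriting in $\relk$}

The diagram $\cod_p$ denotes all of $k^p$, so we think of it as supplying $p$ free variables. The
next lemma lets us change these variables. Its proof is the usual argument that a Hopf algebra has at
most one normalized integral.

\begin{lemma}\label{lem:change}
Let $V,W\colon p\to p$ be forward diagrams of size at most $S$, and suppose $W\of V\rw1_p$ in $T$
moves. Then $W\of\cod_p\rw\cod_p$ in $T+O(S)$ moves.
\end{lemma}

\begin{proof}
For $G=V$ or $G=W$, equation (E4), Lemma~\ref{lem:natural} and (28) give
\[
\add_p\of\bigl((G\of\cod_p)\oplus\cod_p\bigr)\rw\cod_p\of\del_p\of G\of\cod_p
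\rw\cod_p\of\del_p\of\cod_p\rw\cod_p
\]
in $O(S)$ steps. Use this with $G=W$ at the start of the following chain, and with $G=V$ at the end:
\begin{align*}
\cod_p&\rw\add_p\of\bigl((W\of\cod_p)\oplus\cod_p\bigr)
 \rw\add_p\of\bigl((W\of\cod_p)\oplus(W\of V\of\cod_p)\bigr)\\
&\rw W\of\add_p\of\bigl((V\of\cod_p)\oplus\cod_p\bigr)\rw W\of\cod_p .
\end{align*}
The second rewriting is the hypothesis, and the third is Lemma~\ref{lem:natural} together with (3).
\end{proof}

\begin{theorem}\label{thm:upper}
Let $k$ be any field and $w\ge1$. Two diagrams of size at most $N$ and breadth at most $w$ that denote
the same linear relation are joined by a derivation of cost $O(Nw)$ and length $O(Nw\log N)$. The
derivation makes no use of equations (22)--(25) or (31).
\end{theorem}

\begin{proof}
For $f\colon m\to n$, put $\hat f=(1_m\oplus f)\of\capp_m$. Then $m$ uses of (19) give
$f\rw(\cupp_m\oplus1_n)\of(1_m\oplus\hat f)$. The diagram $\hat f$ has no inputs, has the same breadth
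as $f$ and at most twice its size, and denotes the same subspace of $k^{m+n}$. So it suffices to take
a diagram $f\colon0\to n$ of size $O(N)$ and breadth at most $w$, and to rewrite it in $O(Nw)$ moves
into a diagram that depends only on the subspace $L\subseteq k^n$ it denotes.

\medskip\noindent\emph{Separating the cups and caps.}
Say $f$ has $p$ caps and $u$ cups, so $p+u\le w$. Apply (30) to each cap and (E1) to each cup. The
copies of $\cod$ have no inputs and the copies of $\coz$ have no outputs, so we may draw them at the
top and the bottom. This gives
\[
f\rw(\coz_u\oplus1_n)\of F\of\cod_p ,
\]
where $F\colon p\to u+n$ is forward and has size $O(N)$.

\medskip\noindent\emph{Choosing new variables.}
The rows of $F$ are linear forms on $k^p$. List them in order, followed by the $p$ coordinate forms,
and keep each form that is not in the span of its predecessors. The kept forms are a basis of the dual
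of $k^p$. Say $a$ of them come from the first $u$ rows of $F$, and $\ell$ from its last $n$ rows. Let
$W\colon p\to p$ be the diagram obtained from $(F\oplus1_p)\of\Delta_p$ by deleting the outputs that
were not kept. It has size $O(N)$ and its matrix is invertible. Put $V=[W^{-1}]$, which has size
$O(p^2)=O(Nw)$. Lemma~\ref{lem:push}, Corollary~\ref{cor:forward} and Lemma~\ref{lem:change} give
\[
W\of V\rw1_p,\qquad V\of W\rw1_p,\qquad W\of\cod_p\rw\cod_p, \tag{$*$}
\]
each in $O(Nw)$ moves.

\medskip\noindent\emph{Solving the constraints.}
Let $J\colon u+n\to a+u+n$ duplicate the $a$ kept wires among the first $u$, and bring one copy of
each to the front, in order. By (E3), used $a$ times, we have
$\coz_u\oplus1_n\rw(\coz_{a+u}\oplus1_n)\of J$. Let $\pi=1_a\oplus\del_{p-a}$. The forward diagrams
$J\of F$ and $((\pi\of W)\oplus F)\of\Delta_p$ have size $O(N)$ and denote the same map. So
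Corollary~\ref{cor:forward}, then $(*)$, then Lemma~\ref{lem:natural} give
\begin{align*}
J\of F&\rw\bigl((\pi\of W)\oplus F\bigr)\of\Delta_p
 \rw\bigl((\pi\of W)\oplus(F\of V\of W)\bigr)\of\Delta_p\\
&\rw\bigl(\pi\oplus(F\of V)\bigr)\of\Delta_p\of W .
\end{align*}
The remaining $W$ is absorbed into $\cod_p$ by $(*)$. We now have
\[
f\rw(\coz_u\oplus1_n)\of F\of V\of(\coz_a\oplus\del_{p-a}\oplus1_p)\of\Delta_p\of\cod_p .
\]
Apply (E2) to the first $a$ duplications in $\Delta_p$, and (4) to the others:
\[
f\rw(\coz_u\oplus1_n)\of F\of V\of(0_a\oplus1_{p-a})\of\cod_{p-a}.
\]
Let $X$ consist of the last $p-a$ columns of $W^{-1}$. The second part of Lemma~\ref{lem:push} gives
$V\of(0_a\oplus1_{p-a})\rw[X]$, and the first part gives $F\of[X]\rw[FX]$. So far we have used $O(Nw)$
moves.

\medskip\noindent\emph{Reading off the answer.}
Each row of $FW^{-1}$ expresses the corresponding row of $F$ in the basis of kept forms, and involves
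only those kept at or before that row. Hence
\[
FX=\begin{bmatrix}0&0\\R&0\end{bmatrix},
\]
where the rows are split as $u+n$ and $R$ is an $n\times\ell$ matrix. Moreover $R$ is in reduced column
echelon form: its $j$th kept row is the $j$th unit vector, and all earlier rows vanish in columns
$j,\dots,\ell$.

Apply the first part of Lemma~\ref{lem:push} to $0_u\oplus1_n$, with $q=\ell$. Then apply the second
part to $1_\ell\oplus\del_{p-a-\ell}$, with $q=u+n$ and with $p+2$ in place of $N$, since this diagram
has size $O(p)$. Together these take $O(Nw)$ moves, and they join
$(0_u\oplus1_n)\of[R]\of(1_\ell\oplus\del_{p-a-\ell})$ to $[FX]$. Finally, (26) and (28) erase the
pieces that have become disconnected, leaving
\[
f\rw[R]\of\cod_\ell .
\]
Steps preserve the relation denoted, so the column space of $R$ is $L$. A subspace has only one basis
in reduced column echelon form, so $R$ depends only on $L$.

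Neither this section nor Appendix~\ref{app} uses (22)--(25) or (31).
\end{proof}

\section{Long derivations}
\label{sec:lower}

\subsection{A model that nearly obeys the equations}

Let $K$ be a field, and let $\partial_1,\dots,\partial_e\colon K\to K$ be additive maps obeying the
Leibniz rule. For $c\in K$ let $\nabla c$ be the column $(\partial_ic)_i$ and let $Hc$ be the matrix
$(\partial_i\partial_jc)_{i,j}$. Define a $K$-linear operator on $M=K^e\oplus K\oplus K^e$ by
\[
\rho(c)=\begin{bmatrix}cI&0&0\\(\nabla c)^\top&c&0\\Hc&\nabla c&cI\end{bmatrix}.
\]
The map $\rho$ is additive, $\rho(1)$ is the identity, and $\rho(\lambda c)=\lambda\rho(c)$ whenever
every $\partial_i$ kills $\lambda$. The Leibniz rule gives
$H(bc)=b\,Hc+c\,Hb+\nabla b(\nabla c)^\top+\nabla c(\nabla b)^\top$, and so
\[
\rho(bc)-\rho(b)\rho(c)=\begin{bmatrix}0&0&0\\0&0&0\\\nabla c\,(\nabla b)^\top&0&0\end{bmatrix}.
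\tag{$**$}
\]
This operator has rank at most one.

Now let each wire carry an element of $M$. Interpret $s_c$ as $\rho(c)$, and give the other generators
their usual meaning on $M$. Since $\sigflow_K$ is free, this assigns to each diagram $f\colon m\to n$ a
subspace $\rho(f)\subseteq M^m\oplus M^n$, compatibly with composition and direct sum.

\begin{lemma}\label{lem:rank}
Suppose $\rho(f)$ and $\rho(g)$ are the graphs of linear maps. Then every derivation from $f$ to $g$
over $K$ has at least $\rank(\rho(f)-\rho(g))$ multiplicative steps.
\end{lemma}

\begin{proof}
The diagrams in the middle of a derivation need not give maps, so we first extend rank to relations.
For subspaces $L,L'$ of a finite-dimensional space, let $\delta(L,L')$ be the codimension of $L\cap L'$
in $L$. For the graphs of two maps, this is the rank of their difference. Since $L\cap L'\cap L''$ has
codimension at most $\delta(L',L'')$ in $L\cap L'$, we have
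\[
\delta(L,L'')\le\delta(L,L')+\delta(L',L'').
\]

Taking the direct sum with a fixed relation does not change $\delta$. Composing with a fixed relation
$P$ does not increase it. Indeed, among the triples $(x,y,z)$ with $(x,y)\in L$ and $(y,z)\in P$, those
with $(x,y)\in L'$ form a subspace of codimension at most $\delta(L,L')$. Projecting to $(x,z)$ shows
that $\delta(P\of L,P\of L')\le\delta(L,L')$. The same argument works for composition on the other
side.

All the equations other than (11) and (31) hold exactly in this model. Equation (12) holds because
$\rho$ is additive, and (15)--(18) hold because $\rho(c)$ is linear. The remaining ones involve no
scalars except $0$ and $\pm1$, so they hold separately in each coordinate of $M$. In (11), the two
sides are maps whose difference has rank at most one, by $(**)$. In (31), the two sides are the maps
$\rho(c)^{-1}$ and $\rho(c^{-1})$. Their difference is
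$\rho(c)^{-1}\bigl(\rho(1)-\rho(c)\rho(c^{-1})\bigr)$, which again has rank at most one.

So a multiplicative step changes the relation by at most $1$, as measured by $\delta$, and any other
step leaves it unchanged. The triangle inequality finishes the proof.
\end{proof}

\subsection{Multiplying matrices}

We apply Lemma~\ref{lem:rank} to diagrams that multiply by a matrix. It is useful to allow several
copies of the matrix, and other layouts than the standard form.

\begin{definition}
A \Define{multiplier} of type $(p,q,d)$ is a family of diagrams
\[
\Phi(A)=Q\of(s_{\lambda_1(A)}\oplus\dots\oplus s_{\lambda_\nu(A)})\of P\colon qd\to pd,
\]
indexed by $p\times q$ matrices $A$, such that $\Phi(A)$ denotes the direct sum of $d$ copies of $A$.
Here $P$ and $Q$ are fixed forward diagrams over $\Q$, and the $\lambda_i$ are linear forms with
rational coefficients in the entries of $A$.
\end{definition}

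The condition is linear in $A$, so a multiplier works over every field of characteristic zero. The
standard form $A\mapsto[A]$ is a multiplier of type $(p,q,1)$.

\begin{proposition}\label{prop:product}
Let $\Phi$, $\Phi'$ and $\Phi''$ be multipliers of types $(p,q,d)$, $(q,r,d)$ and $(p,r,d)$, and let
$k$ have characteristic zero. Consider derivations over $k$ from $\Phi(A)\of\Phi'(B)$ to $\Phi''(AB)$.
\begin{enumerate}
\item[(a)] If the entries of $A$ and $B$ are algebraically independent over $\Q$, every such derivation
has at least $pqrd$ multiplicative steps.
\item[(b)] There are integer matrices $A$ and $B$ for which every such derivation has cost at least
$pqrd$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) In characteristic zero, the partial derivatives with respect to the entries of $A$ and $B$ extend
to all of $k$. Use these to define $\rho$, with $K=k$. Since $\rho$ is $\Q$-linear, $\rho(\Phi(A))$ is
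the direct sum of $d$ copies of the block matrix $(\rho(A_{il}))_{i,l}$, and similarly for $\Phi'$ and
$\Phi''$. So $\rho(\Phi''(AB))-\rho(\Phi(A)\of\Phi'(B))$ is the direct sum of $d$ copies of the matrix
whose $(i,j)$ block is
\[
\sum_{l=1}^q\bigl(\rho(A_{il}B_{lj})-\rho(A_{il})\rho(B_{lj})\bigr).
\]
By $(**)$, the only nonzero part of this block is $\sum_l\nabla B_{lj}\,(\nabla A_{il})^\top$, and the
gradients here are unit vectors. Thus for each triple $(i,l,j)$ the matrix has an entry $1$ in row
$(i,B_{lj})$ and column $(j,A_{il})$, and it has no other nonzero entries. The row determines the
triple, and so does the column. The matrix therefore has rank $pqr$, and Lemma~\ref{lem:rank} applies.

(b) Consider derivations of cost less than $pqrd$, for arbitrary $A$ and $B$. We may assume that no
diagram occurs twice in such a derivation. A regrouping preserves the multiset of generators, and any
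other step changes the size by a bounded amount. So the sizes of all the diagrams are bounded
independently of $A$ and $B$. Hence so are the lengths of the runs of regroupings, and so is the
length of the derivation.

The \emph{pattern} of a derivation is what remains when its scalars are erased. For each step it
records the unlabelled diagrams $h$ and $h'$, the number of the equation and its direction. It also
records the isomorphisms of networks that match the end of each step with the start of the next, and
that match the two ends of the derivation with the given diagrams. By the previous paragraph, finitely
many patterns cover all the derivations under consideration.

Fix such a pattern. Let $t$ be indeterminates for the entries of $A$ and $B$, and introduce an
indeterminate $y$ for each erased scalar. The requirement that the scalars fill in the pattern to a
derivation from $\Phi(A)\of\Phi'(B)$ to $\Phi''(AB)$ is a finite system of polynomial equations. Each
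has one of the forms $y=y'$, $y=y'+y''$, $y=y'y''$, $yy'=1$, or $y=\phi(t)$ with $\phi\in\Q[t]$. Let
$\Lambda$ be the quotient of $\Q[t,y]$ by this system.

Suppose $\Q[t]\to\Lambda$ were injective. Then $\Lambda\otimes_{\Q[t]}\Q(t)$ would be a nonzero ring,
and its quotient by a maximal ideal would be a field containing $\Q(t)$ in which the system has a
solution. That solution would be a derivation of cost less than $pqrd$ for algebraically independent
entries, contrary to (a). So for each pattern some nonzero polynomial in $\Q[t]$ vanishes in
$\Lambda$. Choose an integer point $(A,B)$ at which none of these finitely many polynomials vanishes.
At this point no pattern can be filled in over $k$.
\end{proof}

For standard forms, Lemma~\ref{lem:push} gives a derivation from $[A]\of[B]$ to $[AB]$ with $pqr$
multiplicative steps. So for algebraically independent entries, the least possible number of such
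steps is \emph{exactly} $pqr$.

\begin{theorem}\label{thm:lower}
If $k$ has characteristic zero, $N\ge6$ and $w\ge1$, then
\[
D_k(N,w)\ge\tfrac1{60}\,N\min(w,\sqrt N).
\]
\end{theorem}

\begin{proof}
Put $q=r=\min(w,\lfloor\sqrt{N/6}\rfloor)$ and $p=\lfloor N/(6q)\rfloor$. Then $p\ge q\ge1$. The
diagrams $[A]\of[B]$ and $[AB]$ have size at most $3pq+3q^2\le N$, and breadth $q\le w$. By
Proposition~\ref{prop:product}(b), $D_k(N,w)\ge pq^2\ge Nq/12$. Finally
$\lfloor\sqrt{N/6}\rfloor\ge\sqrt{N/24}\ge\sqrt N/5$, so $q\ge\min(w,\sqrt N)/5$.
\end{proof}

\subsection{Many products at once}

The lower bound in Proposition~\ref{prop:product} is proportional to the number $d$ of copies. The size
of a multiplier need not be, because applying $A$ to $d$ vectors is a single matrix product.

For $0<\kappa\le1$, let $\omega(\kappa)$ be the infimum of those $\tau$ for which the product of an
$n\times n$ matrix and an $n\times\lceil n^\kappa\rceil$ matrix has tensor rank $O(n^\tau)$ over $\Q$.
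Tensor rank is unchanged by permuting the three dimensions \cite{BCS}, so this is the exponent usually
written $\omega(1,\kappa,1)$, and $\omega(1)$ is the exponent of matrix multiplication. We get the same
value over $\C$ as over $\Q$. Indeed, a decomposition over $\C$ can be taken over a number field, say
of degree $g$. All its tensor powers are defined over that field, and so give decompositions over $\Q$
with at most $g^2$ times as many terms.

\begin{lemma}\label{lem:fast}
If $\tau>\omega(\kappa)$, there are multipliers of type $(n,n,\lceil n^\kappa\rceil)$ and size
$O(n^\tau)$ for all $n\ge1$. The implied constant depends on $\kappa$ and $\tau$.
\end{lemma}

\begin{proof}
This is the standard recursive construction. Choose $\tau'$ with $\omega(\kappa)<\tau'<\tau$, and then
choose $n_0\ge2$ for which the tensor rank $\nu$ is at most $n_0^{\tau'}$. With
$d_0=\lceil n_0^\kappa\rceil$, this means there are rational matrices $P_0,Q_0$ and a list $\lambda$ of
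$\nu$ rational linear forms such that
\[
I_{d_0}\otimes A=Q_0\,\diag(\lambda(A))\,P_0
\]
for every $n_0\times n_0$ matrix $A$. Taking $A=I$ shows that $\nu\ge n_0d_0$. Up to a reordering of the
coordinates, it follows that
\[
I_{d_0^j}\otimes A=Q_0^{\otimes j}\,\diag(\lambda^{\otimes j}(A))\,P_0^{\otimes j}
\]
for every $n_0^j\times n_0^j$ matrix $A$. This is clear for $A=A_1\otimes\dots\otimes A_j$, and both
sides are linear in $A$.

The matrix $P_0^{\otimes j}$ is a product of $j$ matrices of the form $I\otimes P_0\otimes I$. Each is
denoted by at most $\nu^{j-1}$ parallel copies of $[P_0]$, with the wires permuted. The same holds for
$Q_0^{\otimes j}$. This gives a multiplier of type $(n_0^j,n_0^j,d_0^j)$ and size $O(j\nu^j)$. Take the
least $j\ge1$ with $n_0^j\ge n$, so that $d_0^j\ge\lceil n^\kappa\rceil$ and $j\nu^j=O(n^\tau)$. Pad $A$
with zeros, feed zero into the unwanted inputs, and delete the unwanted outputs.
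\end{proof}

\begin{theorem}\label{thm:fast}
Let $0<\kappa\le1$ and $\epsilon>0$. There is $c>0$ such that for every field $k$ of characteristic
zero and every $N\ge6$:
\begin{enumerate}
\item[(a)] $D_k(N,N)\ge c\,N^{(3+\kappa)/\omega(\kappa)-\epsilon}$;
\item[(b)] if $\omega(\kappa)=2$, then $D_k(N,w)\ge c\,Nw^{1-\epsilon}$ for
$1\le w\le N^{(1+\kappa)/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\tau>\omega(\kappa)$, let $h,n\ge1$, and put $d=\lceil n^\kappa\rceil$. Let $\Phi'$ be the
multiplier of Lemma~\ref{lem:fast}. Split an $hn\times n$ matrix into $h$ square blocks, apply $\Phi'$
to each block, and feed copies of the same inputs to all of them. This gives a multiplier $\Phi=\Phi''$
of type $(hn,n,d)$. Proposition~\ref{prop:product}(b) now provides two diagrams denoting the same map,
with
\[
\text{size}\le Chn^\tau,\qquad\text{breadth}=nd\le2n^{1+\kappa},\qquad\text{cost}\ge hn^{3+\kappa},
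\]
where $C$ depends only on $\kappa$ and $\tau$.

For (a), take $h=1$ and $n=\lfloor(N/C)^{1/\tau}\rfloor$. The cost is $\Omega(N^{(3+\kappa)/\tau})$,
which is enough when $\tau$ is close to $\omega(\kappa)$.

For (b), choose $0<\gamma\le1/2$ with $C\gamma^\tau\le1$, and take
\[
n=\bigl\lfloor\gamma\,w^{2/((1+\kappa)\tau)}\bigr\rfloor,\qquad h=\bigl\lfloor N/(Cn^\tau)\bigr\rfloor .
\]
Then $2n^{1+\kappa}\le w$. Also $Cn^\tau\le w^{2/(1+\kappa)}\le N$, so $h\ge1$ and
$h\ge N/(2Cn^\tau)$. The cost is at least
\[
\frac{N\,n^{3+\kappa-\tau}}{2C}=\Omega\Bigl(N\,w^{\frac{2(3+\kappa-\tau)}{(1+\kappa)\tau}}\Bigr),
\]
and the exponent of $w$ tends to $1$ as $\tau$ tends to $2$.

We have assumed $n\ge1$. This fails only for bounded $N$ in (a) and bounded $w$ in (b), and
Theorem~\ref{thm:lower} covers those cases.
\end{proof}

Building on OpenAI's bound $\omega(1)\le9/4$ \cite{OAI}, Uzna\'nski \cite[Corollary~1.2]{U} proved that
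\[
\omega(\kappa)=2\quad\text{for }\kappa\le\tfrac12,\qquad
\omega(\kappa)\le1+\kappa+\frac1{4\kappa}\quad\text{for }\kappa\ge\tfrac12 ;
\]
see also Amanov, van den Berg and Zuiddam \cite{ABZ}. In particular $\omega(3/4)\le25/12$.

\begin{corollary}\label{cor:numbers}
For each $\epsilon>0$ there is $c_\epsilon>0$ such that, in characteristic zero and for $N\ge6$,
\[
D_k(N,w)\ge c_\epsilon Nw^{1-\epsilon}\quad(1\le w\le N^{3/4}),\qquad
D_k(N,N)\ge c_\epsilon N^{9/5-\epsilon}.
\]
If $\omega(1)=2$, the first inequality holds for $1\le w\le N$.
\end{corollary}

\begin{proof}
Use Theorem~\ref{thm:fast}(b) with $\kappa=1/2$, part (a) with $\kappa=3/4$, and part (b) with
$\kappa=1$.
\end{proof}

The papers just cited are recent preprints. The published bounds $\omega(0.321334)=2$ and
$\omega(0.6)\le2.092631$ of \cite{VXXZ} give the same corollary with $0.66$ and $1.72$ in place of $3/4$
and $9/5$.

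A better choice of equations would not help.

\begin{corollary}\label{cor:robust}
Fix $\sigma\ge2$, and allow as a step any equation that holds in $\relk$ and whose two sides have size
at most $\sigma$. The lower bounds of Theorem~\ref{thm:lower}, Theorem~\ref{thm:fast} and
Corollary~\ref{cor:numbers} still hold for the number of steps, after division by $O(\sigma^2)$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:upper}, each new step can be replaced by a derivation of cost $O(\sigma^2)$.
\end{proof}

This applies in particular to the presentation in \cite{BSZ}, once its mirror-image generators are
read as abbreviations.

\subsection{An example}

Take $k=\R(s)$, where integration is scaling by $1/s$. A control system
\[
\dot x=Ax+Bu,\qquad y=Cx+Du
\]
with $n$ inputs, $n$ states and $n$ outputs is drawn using the standard forms of its four real
matrices, a bundle of $n$ integrators, and $n$ feedback wires \cite[Chapter~4]{E}. This diagram has
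size $O(n^2)$ and breadth $3n$, and it denotes the transfer function $D+C(sI-A)^{-1}B$. By
Theorem~\ref{thm:upper}, two such diagrams with the same transfer function are joined by a derivation
of cost $O(n^3)$.

This cannot be improved, even when the two systems differ only by a change of basis in the state
space. Let the entries of $B$ and $C$ be algebraically independent over $\Q$, and compare
\[
\dot x=Bu,\quad y=Cx\qquad\text{with}\qquad\dot z=u,\quad y=(CB)z .
\]
These systems are related by $x=Bz$, and both are controllable and observable. Define $\rho$ using the
partial derivatives with respect to the entries, extended to $\R(s)$ so that they kill $s$. Since
$\rho(0)=0$, nothing is fed back, and the two diagrams are interpreted as the maps
$s^{-1}\rho([C]\of[B])$ and $s^{-1}\rho([CB])$. We saw in the proof of Proposition~\ref{prop:product}
that their difference has rank $n^3$. By Lemma~\ref{lem:rank}, every derivation between the diagrams
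has cost at least $n^3$.

\subsection{Related work}

The closest earlier results are the presentations of $\relk$ by Baez and Erbele \cite{BE,E} and by
Bonchi, Soboci\'nski and Zanasi \cite{BSZ}, which were preceded by Lafont's work on linear maps
\cite{L}. The presentations of $\relk$ come with no bound on the length of derivations. Over the field
with two elements, Kissinger \cite{K} gives an efficient reduction to normal form in the phase-free ZX
calculus, using rules that act on arbitrarily many wires at once. His normal form is described by a
basis of the subspace, as ours is. That (22) and (24) are redundant was already noted in \cite{E}.

The function $D_k$ is an analogue of the Dehn function of a group. Sleator, Tarjan and Thurston
\cite{STT} showed that rearranging a tree with $n$ leaves by the associative and commutative laws alone
takes $\Theta(n\log n)$ steps in the worst case, which is one reason to count regroupings separately.
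Hrube\v s \cite{H} proved a quadratic lower bound, in the number of variables, on the instances of
commutativity needed to prove certain polynomial identities. We know of no earlier lower bound of the
form $N^{1+c}$, with $c>0$, for signal-flow diagrams. In an unrestricted arithmetic model, Chen
\cite{C} shows that verifying a real matrix product has the same exponent as computing it. By
Proposition~\ref{prop:product}, the exponent for verification by rewriting is $3$.

Our lower bound combines ideas from several places. Bounding the length of a derivation by a quantity
that each relation changes only slightly is a standard method for Dehn functions; see Gersten \cite{G}.
Maps that obey equations up to errors of bounded rank were studied by Kazhdan and Ziegler \cite{KZ}.
Mignon and Ressayre \cite{MR} used the rank of a Hessian as a measure of complexity. The passage from
generic entries to special ones is common in algebraic complexity theory \cite{BCS}.

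\section{Conclusions}
\label{sec:conclusions}

The equations of Baez and Erbele prove every true equality between signal-flow diagrams at a cost of at
most a constant times size times breadth. In characteristic zero, no set of equations of bounded size
does substantially better while the breadth is at most $N^{3/4}$.

The statement one would most like is that $D_k(N,w)$ is $Nw^{1-o(1)}$ over the whole range $w\le N$, so
that the exponent of $D_k(N,N)$ is $2$. We have proved this only under the hypothesis $\omega(1)=2$.
Without it, a gap between $9/5$ and $2$ remains.

Two other questions are open. We do not know whether the factor $\log N$ in the bound on length can be
removed. Also, our lower bounds say nothing about finite fields, where there is no nonzero way to
differentiate scalars. The field with two elements is especially interesting, since it governs the
phase-free ZX calculus.

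\appendix
\section{Proofs of the derived equations}
\label{app}

Equation (E1) is (D10) in \cite{E}, equation (E4) is a mirror image of (D7), and (E2) and (E3) are close
to (D6). We give the derivations so that the equations they use can be seen.

\subsection{(E1) and (E2)}
By (13), (11) and (29),
\[
\cupp\rw\cupp\of(s_1\oplus1)\rw\cupp\of\bigl((s_{-1}\of s_{-1})\oplus1\bigr)
\rw\coz\of\add\of(s_{-1}\oplus1).
\]
By (30) and (19),
\[
(\coz\oplus1)\of\Delta\of\cod\rw(\coz\oplus1)\of\capp=(\cupp\oplus1)\of(1\oplus\capp)\of0\rw0 .
\]

\subsection{(E3)}
In $\cupp\of(\Delta^\dagger\oplus1)$, the outer cup and the cap inside $\Delta^\dagger$ form a zigzag.
Removing it by (20) gives $\cupp\of(1\oplus\cupp\oplus1)\of(1_2\oplus\Delta)$. Feed zeros into the first
two inputs of both diagrams, and then use (8) and (27):
\[
(\coz\oplus\coz)\of\Delta\rw\cupp\of\bigl((\Delta^\dagger\of(0\oplus0))\oplus1\bigr)
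\rw\cupp\of\bigl((\Delta^\dagger\of\Delta\of0)\oplus1\bigr)\rw\cupp\of(0\oplus1)=\coz .
\]

\subsection{(E4)}
We follow the proof of (D7) in \cite{E}. By (30), (6) and (4) we have $(1\oplus\del)\of\capp\rw\cod$.
Together with (19), this gives $\cupp\of(1\oplus\cod)\rw\del$. Applying this to the cup in
$\add^\dagger\of\cod$, and then using (9), leaves two caps with their right legs deleted. Hence
\[
\add^\dagger\of\cod\rw\cod\oplus\cod .
\]
In $(\coz\oplus1)\of\add^\dagger$, the cozero and the outer cap reduce to a zero, as in the proof of
(E2). This zero removes the addition by (3) and (1), and (20) straightens what is left. So
$(\coz\oplus1)\of\add^\dagger\rw1$, and by (21),
\[
\add\rw(\coz\oplus1)\of\add^\dagger\of\add\rw\bigl((\coz\of\add)\oplus1\bigr)\of(1\oplus\add^\dagger).
\]
Combining these with (29) and (18), we get
\begin{align*}
\add\of(1\oplus\cod)&\rw\bigl(\coz\of\add\of(1\oplus\cod)\bigr)\oplus\cod
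\rw\bigl(\cupp\of(1\oplus\cod)\of s_{-1}\bigr)\oplus\cod\\
&\rw(\del\of s_{-1})\oplus\cod\rw\del\oplus\cod=\cod\of\del .
\end{align*}

\begin{thebibliography}{99}

\bibitem{ABZ} A.~Amanov, M.~van den Berg and J.~Zuiddam, Multiplying matrices via polynomials:
exposition and barriers, arXiv:2610.30054, 2026.

\bibitem{BE} J.~C.~Baez and J.~Erbele, Categories in control, \emph{Theory Appl.\ Categ.} 30 (2015),
836--881.

\bibitem{BSZ} F.~Bonchi, P.~Soboci\'nski and F.~Zanasi, Interacting Hopf algebras, \emph{J.\ Pure Appl.\
Algebra} 221 (2017), 144--184.

\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory},
Springer, 1997.

\bibitem{C} X.~Chen, Deterministic verification and computation of real matrix products have the same
arithmetic exponent, arXiv:2611.34814, 2026.

\bibitem{E} J.~M.~Erbele, \emph{Categories in Control: Applied PROPs}, Ph.D.\ thesis, University of
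California, Riverside, 2016.

\bibitem{G} S.~M.~Gersten, Dehn functions and $l_1$-norms of finite presentations, in \emph{Algorithms
and Classification in Combinatorial Group Theory}, MSRI Publ.\ 23, Springer, 1992.

\bibitem{H} P.~Hrube\v s, How much commutativity is needed to prove polynomial identities?,
\emph{Electronic Colloquium on Computational Complexity}, 2011.

\bibitem{KZ} D.~Kazhdan and T.~Ziegler, Approximate cohomology, \emph{Selecta Math.} 24 (2018),
499--509.

\bibitem{K} A.~Kissinger, Phase-free ZX diagrams are CSS codes (\dots or how to graphically grok the
surface code), arXiv:2204.14038, 2022.

\bibitem{L} Y.~Lafont, Towards an algebraic theory of Boolean circuits, \emph{J.\ Pure Appl.\ Algebra}
184 (2003), 257--310.

\bibitem{MR} T.~Mignon and N.~Ressayre, A quadratic bound for the determinant and permanent problem,
\emph{Int.\ Math.\ Res.\ Not.} 2004, no.~79, 4241--4253.

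\bibitem{OAI} OpenAI, An upper bound of 9/4 for the matrix multiplication exponent, preprint,
\texttt{github.com/openai/math}, 2026.

\bibitem{STT} D.~D.~Sleator, R.~E.~Tarjan and W.~P.~Thurston, Short encodings of evolving structures,
\emph{SIAM J.\ Discrete Math.} 5 (1992), 428--450.

\bibitem{U} P.~Uzna\'nski, Rectangular matrix multiplication from polynomial products,
arXiv:2610.10494, 2026.

\bibitem{VXXZ} V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou, New bounds for matrix multiplication:
from alpha to omega, in \emph{Proc.\ SODA 2024}; arXiv:2307.07970, Table~1.

\end{thebibliography}

\end{document}
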